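\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,bbm,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{que}[theorem]{Question}
\newcommand{\kk}{\mathbbm{k}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\md}{\text{-mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Clifford theory and the Chevalley property]{Clifford theory and the Chevalley property for quotients of arbitrary Hopf algebras}
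\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H\to\Hb$ be any surjection of Hopf algebras over an algebraically closed field. It is proved that the finite-dimensional irreducible $H$-modules split into cosets, each of which is the set of simple objects of an exact module category over $\Hb\md$. No finiteness, normality or flatness is assumed, and the characteristic is arbitrary. It follows that if $\Hb$ has the Chevalley property, then the tensor product of an irreducible $\Hb$-module with any irreducible $H$-module is completely reducible. It also follows that a Steinberg tensor product theorem holds for every Hopf algebra that maps onto the hyperalgebra of a simply connected semisimple group. The proofs rest on the semistability of certain Kronecker modules.

As applications, we give a criterion for the Chevalley property in terms of an arbitrary central Hopf subalgebra, and a constraint on discriminant ideals for an arbitrary identity fiber algebra. We also show that Chevalley's theorem holds for modules of dimension two over every involutory Hopf algebra of characteristic zero, and can fail in each higher dimension.
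\end{abstract}

\maketitle

\section*{Introduction}

A Hopf algebra has the \textit{Chevalley property} \cite{AEG} when its completely reducible modules are closed under tensor products. Here and below, modules are finite-dimensional and the base field $\kk$ is algebraically closed. In characteristic zero, cocommutative Hopf algebras have this property by a theorem of Chevalley.

A Hopf algebra $H$ is often studied through a better understood Hopf quotient $\Hb$. A De Concini--Kac quantum group maps onto a small quantum group, and Lusztig's quantum group maps onto an enveloping algebra by the quantum Frobenius map. Any central Hopf subalgebra $C\subseteq H$ gives the \textit{identity fiber algebra} $H/C^{+}H$. For affine $H$ finite over $C$, Huang--Mi--Qi--Wu \cite{HMQW} posed the problem of how this last quotient governs the representations of $H$. We consider the problem without restrictions.

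\medskip
\noindent{\bf Problem.} Given a Hopf algebra $H$ and a Hopf ideal $I$, describe how the modules of $\Hb=H/I$ act on the irreducible $H$-modules by tensor product.
\medskip

Earlier approaches use a kernel of $H\to\Hb$. This is the case for the Clifford theory of Hopf--Galois extensions \cite{Sch,Wi} and for de-equivariantization \cite{AG}. For finite-dimensional $H$ one also has Skryabin's projectivity theorem \cite{Sk2}. When $H$ is affine and finite over $C$, the modules of each fiber algebra form an indecomposable exact module category over $H/C^{+}H\md$ \cite[Prop.~2.8]{HMQW}. In general there is no subalgebra to restrict to. For example, if $B$ is a Borel subgroup of a semisimple group $G$, then $\mathcal O(G)\to\mathcal O(B)$ has only scalar coinvariants.

The first result says that Clifford theory nevertheless holds for every Hopf quotient. For an irreducible $H$-module $W$, let $\cM_W$ be the category of subquotients of the modules $V\otimes W$ with $V\in\Hb\md$. Let
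$$A_W=\{\varphi\in\End_\kk(W)\mid I\cdot\varphi=0\},$$
where $H$ acts by the adjoint action. This is an algebra in $\Hb\md$.

\begin{theorem}[\S\ref{sec-A}]\label{A}
Let $\Hb$ be any Hopf quotient of any Hopf algebra $H$, and let $W$ be an irreducible $H$-module.
\begin{itemize}
\item[(1)] If $Z\in\cM_W$ is irreducible, then $\cM_Z=\cM_W$. Thus $\Irr(H)$ is the disjoint union of the \textit{cosets} $\Irr(\cM_W)$.
\item[(2)] The module category $\cM_W$ over $\Hb\md$ is exact, in the sense that its internal Hom is exact in both variables.
\item[(3)] The functor $M\mapsto M\otimes_{A_W}W$ is an equivalence from the right $A_W$-modules in $\Hb\md$ onto $\cM_W$. In particular, if $A_W=\kk$, then $V\otimes W$ is irreducible for every irreducible $\Hb$-module $V$.
\end{itemize}
\end{theorem}

Following Huang--Qi--Wu--Zhu \cite{HQWZ}, call an $H$-module $V$ \textit{tensor-reducible} if $V\otimes W$ and $W\otimes V$ are completely reducible for all irreducible $H$-modules $W$. The second result is a relative form of Chevalley's theorem.

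\begin{theorem}[\S\ref{sec-B}]\label{B}
If a Hopf quotient $\Hb$ of a Hopf algebra $H$ has the Chevalley property, then every irreducible $\Hb$-module is tensor-reducible over $H$.
\end{theorem}

For the identity fiber of an affine Hopf algebra finite over $C$, in characteristic zero, this is \cite[Prop.~3.9]{HMQW}, on which the results of that paper about discriminant ideals depend. The proof there uses the stability of the Jacobson radical under a semisimple Hopf action. In Theorem \ref{B}, the quotient may be any cocommutative Hopf algebra of characteristic zero, or $U_q(\mathfrak g)$ with $q$ generic, and nothing is assumed about $H$.

Call an irreducible module $W$ \textit{restricted} if $A_W=\kk$.

\begin{theorem}[\S\ref{sec-C}]\label{C}
Let $G$ be a connected, simply connected semisimple group, and let $H\to\Dist(G)$ be any surjection of Hopf algebras. Then $(V,W)\mapsto V\otimes W$ is a bijection
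$$\Irr(G)\times\{[W]\in\Irr(H)\mid W\text{ is restricted}\}\longrightarrow\Irr(H).$$
\end{theorem}

In characteristic zero, $\Dist(G)=U(\mathfrak g)$. For the classical and quantum Frobenius maps, this is the factorization in the theorems of Steinberg \cite{St} and Lusztig \cite{Lu}. Those theorems also identify the restricted modules by their highest weights, which we do not address.

Next we return to central Hopf subalgebras. If $H$ is affine and finite over $C$, and $\m$ is a maximal ideal of $C$, put $\Sd(\m)=\sum_{[Z]\in\Irr(H/\m H)}(\dim Z)^2$.

\begin{theorem}[\S\ref{sec-D}]\label{D}
Let $C$ be any central Hopf subalgebra of $H$, and put $K=H/C^{+}H$.
\begin{itemize}
\item[(1)] $H$ has the Chevalley property if and only if $K$ has it and $W\otimes W^*$ is completely reducible for every irreducible $H$-module $W$.
\item[(2)] Let $H$ be affine and finite over $C$. Then the dimension of each semisimple Hopf quotient of $K$ divides $\Sd(\m)$ for all $\m$. If $K$ has the Chevalley property, then for every irreducible $H/\m H$-module $W$,
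$$\Sd(\m)=\Sd(C^{+})\,\frac{\dim(W\otimes W^*)}{\dim\soc(W\otimes W^*)}.$$
\end{itemize}
\end{theorem}

For $H$ affine and finite over $C$ in characteristic zero, part (1) is contained in \cite{HQWZ}. Part (2) contains the inequality $\Sd(\m)\geq\Sd(C^+)$ of \cite{HMQW} and its equality case, now in every characteristic.

Finally, an involutory affine Hopf algebra of characteristic zero that is finite over a central Hopf subalgebra has the Chevalley property \cite[Cor.~3.3]{HMQW}. Since cocommutative Hopf algebras are involutory too, one might expect the condition $S^2=\id$ alone to suffice.

\begin{theorem}[\S\ref{sec-E}]\label{E}
Let $\operatorname{char}\kk=0$.
\begin{itemize}
\item[(1)] Over any involutory Hopf algebra, every irreducible module of dimension at most two is tensor-reducible.
\item[(2)] For each $n\geq3$, some affine involutory Hopf algebra has an irreducible module $V$ of dimension $n$ with $V\otimes V$ not completely reducible.
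\end{itemize}
\end{theorem}

Two observations replace the missing kernel. First, if $Z$ and $W$ are irreducible, then a nonzero submodule of $\Hom_\kk(Z,W)$ is semistable as a representation of a Kronecker quiver. By the theory of noncommutative rank, some block matrix with entries in that submodule is invertible. Second, if a linear bijection is annihilated by $I$, then so is its inverse. Harder--Narasimhan arguments have also been used for Hopf algebras by Bartholdi \cite{Ba}, in the study of amenability.

In \S\ref{sec-1} we fix notation and recall the result on noncommutative rank. The two observations are proved in \S\ref{sec-2}. Theorems \ref{A} and \ref{B} are proved in \S\ref{sec-3}, and the remaining theorems in \S\ref{sec-4}.

\section{Preliminaries}\label{sec-1}

\subsection{Modules over Hopf algebras}
Unadorned $\otimes$, $\Hom$ and $\End$ are over $\kk$. We write $\Delta(h)=h_{(1)}\otimes h_{(2)}$, omitting the summation sign. The antipode $S$ need not be bijective. For $H$-modules $X,Y$, the space $\Hom(X,Y)$ is an $H$-module by $(h\cdot\varphi)(x)=h_{(1)}\varphi(S(h_{(2)})x)$. Composition and evaluation are $H$-linear:
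\begin{equation}\label{eq-comp}
h\cdot(\psi\varphi)=(h_{(1)}\cdot\psi)(h_{(2)}\cdot\varphi),\qquad
h\,\varphi(x)=(h_{(1)}\cdot\varphi)(h_{(2)}x).
\end{equation}
The invariants of $\Hom(X,Y)$ are the $H$-linear maps. With $X^*=\Hom(X,\kk)$, there are the usual isomorphisms
\begin{equation}\label{eq-adj}
\Hom(X,Y)\cong Y\otimes X^*,\qquad
\Hom_H(V\otimes X,Y)\cong\Hom_H(V,\Hom(X,Y)).
\end{equation}
Recall that every element of $H$ lies in a finite-dimensional subcoalgebra.

\subsection{Semistable spaces of linear maps}
Let $X,Y$ be nonzero finite-dimensional vector spaces, and let $J\subseteq\Hom(X,Y)$ be a subspace. For a subspace $U\subseteq X$, put
$$JU=\sum_{\varphi\in J}\varphi(U),\qquad \delta(U)=\dim Y\dim U-\dim X\dim JU.$$
We call $J$ \textit{semistable} if $\delta(U)\leq0$ for all $U$.

Since $J(U+U')=JU+JU'$ and $J(U\cap U')\subseteq JU\cap JU'$, we have
$$\delta(U+U')+\delta(U\cap U')\geq\delta(U)+\delta(U').$$
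So the subspaces maximizing $\delta$ are closed under sums. We denote the largest one by $U_J$.

We use the following known theorem. It comes from the description of semi-invariants of quivers \cite{DW}; see \cite[\S\S1.2--1.3]{IQS} for this formulation and its history.

\begin{theorem}\label{ncrank}
Suppose that $\dim X=\dim Y$ and that $\dim JU\geq\dim U$ for every subspace $U\subseteq X$. Then for some $d\geq1$ there is a linear bijection $X^d\to Y^d$ all of whose components lie in $J$.
\end{theorem}

\begin{corollary}\label{blowup}
If $J$ is semistable, then for some $a,b\geq1$ there is a linear bijection $X^a\to Y^b$ all of whose components lie in $J$.
\end{corollary}

\begin{proof}
Put $m=\dim Y$ and $n=\dim X$. Let $\widetilde J$ be the space of maps $X^m\to Y^n$ with components in $J$. For a subspace $P\subseteq X^m$, let $U\subseteq X$ be the sum of its $m$ projections. Then $\widetilde JP=(JU)^n$ has dimension at least $m\dim U\geq\dim P$. Apply Theorem \ref{ncrank} to $\widetilde J$.
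\end{proof}

\section{Linear maps between irreducible modules}\label{sec-2}

In this section, $H$ is an arbitrary Hopf algebra.

\subsection{Semistability}

\begin{lemma}\label{HN}
Let $X,Y$ be nonzero $H$-modules and let $J\subseteq\Hom(X,Y)$ be a submodule. Then $U_J$ is a submodule of $X$.
\end{lemma}

\begin{proof}
Let $D\subseteq H$ be a nonzero finite-dimensional subcoalgebra. Composition makes $J$ a space of linear maps $\Hom(D,X)\to\Hom(D,Y)$. For a subspace $P\subseteq\Hom(D,X)$, put
$$\delta_D(P)=\dim Y\dim P-\dim X\dim JP.$$
As above, $\delta_D$ has a largest maximizer $P_0$. By uniqueness, $P_0$ is stable under precomposition with all linear automorphisms of $D$. These span $\End(D)$, so $P_0=\Hom(D,U)$ for some subspace $U\subseteq X$. Since $\delta_D(\Hom(D,U))=\delta(U)\dim D$, we get
$$P_0=\Hom(D,U_J),\qquad JP_0=\Hom(D,JU_J).$$

Define an operator $T_X$ on $\Hom(D,X)$ by $(T_Xf)(c)=c_{(1)}f(c_{(2)})$, and define $T_Y$ likewise. Both are bijective: the inverse sends $f$ to the map $c\mapsto S(c_{(1)})f(c_{(2)})$. Put $P=T_X^{-1}(P_0)$. For $f\in P$, $\varphi\in J$ and $c\in D$, formula \eqref{eq-comp} gives
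$$(T_Y(\varphi f))(c)=(c_{(1)}\cdot\varphi)\big(c_{(2)}f(c_{(3)})\big)
=(c_{(1)}\cdot\varphi)\big((T_Xf)(c_{(2)})\big)\in JU_J.$$
Thus $T_Y(JP)\subseteq JP_0$, and $\dim JP\leq\dim JP_0$. As $\dim P=\dim P_0$, the subspace $P$ also maximizes $\delta_D$. Hence $P=P_0$, that is, $T_X(P_0)=P_0$.

For $u\in U_J$, the map $c\mapsto\varepsilon(c)u$ lies in $P_0$, and $T_X$ sends it to $c\mapsto cu$. So $DU_J\subseteq U_J$. Since $D$ was arbitrary, the lemma follows.
\end{proof}

\begin{proposition}\label{ss}
If $Z,W$ are irreducible $H$-modules, then every nonzero submodule $J\subseteq\Hom(Z,W)$ is semistable. Hence there is a linear bijection $Z^a\to W^b$, with $a,b\geq1$, whose components lie in $J$.
\end{proposition}

\begin{proof}
By \eqref{eq-comp}, $JZ$ is a nonzero submodule, so $JZ=W$ and $\delta(Z)=0=\delta(0)$. By Lemma \ref{HN}, $U_J$ is $0$ or $Z$. Therefore the maximum of $\delta$ is zero, and Corollary \ref{blowup} applies.
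\end{proof}

\begin{corollary}\label{ideals}
Let $W$ be an irreducible $H$-module.
\begin{itemize}
\item[(1)] $W^*$ is irreducible.
\item[(2)] Let $A\subseteq\End(W)$ be a unital subalgebra. If a nonzero left ideal $L$ of $A$ is an $H$-submodule of $\End(W)$, then $L=A$.
\end{itemize}
\end{corollary}

\begin{proof}
(1) Let $J\subseteq W^*$ be a nonzero submodule, and let $U$ be the common kernel of its elements. Then $\dim U=\delta(U)\leq0$, so $J=W^*$.

(2) By Proposition \ref{ss}, some $x\in\mathrm M_a(L)$ is invertible on $W^a$. Its inverse is a polynomial in $x$, so it lies in $\mathrm M_a(A)$. Thus $1=x^{-1}x\in\mathrm M_a(L)$.
\end{proof}

\subsection{Inverting maps annihilated by a Hopf ideal}

\begin{lemma}\label{inverse}
Let $I$ be a Hopf ideal of $H$, and let $\varphi:X\to Y$ be a linear bijection between $H$-modules. If $I\cdot\varphi=0$, then $I\cdot\varphi^{-1}=0$.
\end{lemma}

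\begin{proof}
In the convolution algebra $\Hom(H,\End(X))$, define
$$f(h)=\varphi^{-1}\circ(h\cdot\varphi),\qquad g(h)=(h\cdot\varphi^{-1})\circ\varphi.$$
By \eqref{eq-comp}, $(g*f)(h)=h\cdot\id_X=\varepsilon(h)\id_X$, so $g*f=1$. Since $I$ is a coideal, the maps vanishing on $I$ form a unital subalgebra. It contains $f$.

Let $x\in I$, and choose a finite-dimensional subcoalgebra $D$ containing $x$. Restriction to $D$ is an algebra map onto the finite-dimensional algebra $\Hom(D,\End(X))$. There the inverse of $f|_D$ is a polynomial in $f|_D$. Hence $g|_D=p(f)|_D$ for some $p\in\kk[t]$, and $g(x)=p(f)(x)=0$.
\end{proof}

\section{Cosets and exact module categories}\label{sec-3}

\subsection{Admissible subcategories}
By a \textit{tensor subcategory} of $H\md$ we mean a full subcategory $\cS$ that contains $\kk$ and is closed under finite direct sums, subquotients, tensor products and $V\mapsto V^*$. Let $[X,Y]$ be the largest submodule of $\Hom(X,Y)$ that belongs to $\cS$. By \eqref{eq-adj}, this is the internal Hom for the left action of $\cS$. We call its elements \textit{$\cS$-maps}.

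Every $H$-linear map is an $\cS$-map, and $\cS$-maps are closed under composition by \eqref{eq-comp}. If $j$ is an injective and $q$ a surjective $H$-linear map, then $\varphi\mapsto j\varphi q$ is an injective $H$-linear map. So $\varphi$ is an $\cS$-map whenever $j\varphi q$ is one.

We call $X$ an \textit{$\cS$-summand} of $Y$ if $\id_X$ factors as a composite of $\cS$-maps $X\to Y\to X$. An \textit{$\cS$-isomorphism} is a bijective $\cS$-map whose inverse is an $\cS$-map.

\begin{lemma}\label{trivial}
For $V\in\cS$ and any $H$-module $X$, the module $V\otimes X$ is $\cS$-isomorphic to $X^{\dim V}$.
\end{lemma}

\begin{proof}
For $v\in V$ and $\xi\in V^*$, put $\iota_v(x)=v\otimes x$ and $p_\xi=\xi\otimes\id_X$. Then
\begin{align*}
(h\cdot\iota_v)(x)&=h_{(1)}v\otimes h_{(2)}S(h_{(3)})x=\iota_{hv}(x),\\
(h\cdot p_\xi)(v\otimes x)&=\xi(S(h_{(3)})v)\,h_{(1)}S(h_{(2)})x=p_{h\cdot\xi}(v\otimes x).
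\end{align*}
So these are $\cS$-maps. Now let $v$ and $\xi$ run over dual bases.
\end{proof}

\begin{definition}
A tensor subcategory $\cS$ is \textit{admissible} if $[Z,W]\neq0$ implies $[W,Z]\neq0$ for all irreducible $H$-modules $Z,W$.
\end{definition}

\begin{proposition}\label{admissible}
For every Hopf ideal $I$, the subcategory $\cS=(H/I)\md$ is admissible.
\end{proposition}

\begin{proof}
Here $[X,Y]=\{\varphi\mid I\cdot\varphi=0\}$. If $Z,W$ are irreducible and $[Z,W]\neq0$, then Proposition \ref{ss} gives a bijection $Z^a\to W^b$ annihilated by $I$. By Lemma \ref{inverse}, the components of its inverse lie in $[W,Z]$.
\end{proof}

For the rest of this subsection, let $\cS$ be admissible and let $W$ be irreducible.

\begin{lemma}\label{stable}
If $Z$ is irreducible and $[Z,W]\neq0$, then $Z^a$ is $\cS$-isomorphic to $W^b$ for some $a,b\geq1$.
\end{lemma}

\begin{proof}
Proposition \ref{ss} gives bijective $\cS$-maps $\varphi:Z^a\to W^b$ and $\psi:W^{b'}\to Z^{a'}$. Comparing dimensions gives $a/b=a'/b'$. After taking direct sums of copies, we may assume $a=a'$ and $b=b'$. The inverse of $\psi\varphi$ is a polynomial in $\psi\varphi$, so $\varphi^{-1}=(\psi\varphi)^{-1}\psi$ is an $\cS$-map.
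\end{proof}

The next statement plays the role of Clifford's theorem.

\begin{proposition}\label{split}
Let $X$ be an $\cS$-summand of some $W^n$, and let $N\subseteq X$ be a submodule. Then there is an $\cS$-map $r:X\to N$ with $r|_N=\id_N$. Consequently, $X$ is $\cS$-isomorphic to $N\oplus X/N$.
\end{proposition}

\begin{proof}
The second assertion follows from the first, because $\id_X-r$ induces an $\cS$-map $X/N\to X$ that splits the projection. We prove the first by induction on $\dim X$. We may assume that $N$ contains an irreducible submodule $Z$.

There is an injective $\cS$-map $X\to W^n$, so $[Z,W]\neq0$. By Lemma \ref{stable}, there is then an injective $\cS$-map from $X$ into a direct sum of copies of $Z$. Hence the restriction map $[X,Z]\to[Z,Z]$ is nonzero. Its image is an $H$-submodule and a left ideal of $[Z,Z]$. By Corollary \ref{ideals}(2), there is $r_0\in[X,Z]$ with $r_0|_Z=\id_Z$.

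Let $q:X\to X/Z$ be the projection, and let $s:X/Z\to X$ be the $\cS$-map with $sq=\id_X-r_0$. Then $qs=\id$, so $X/Z$ is an $\cS$-summand of $W^n$. By induction, there is an $\cS$-map $r_1:X/Z\to N/Z$ that is the identity on $N/Z$. Since $s(N/Z)\subseteq N$, the map $r=r_0+sr_1q$ takes values in $N$. On $N$ it equals $r_0+sq=\id$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}\label{sec-A}
By Proposition \ref{admissible}, Theorem \ref{A} is a special case of the following.

\begin{theorem}\label{main}
Let $\cS$ be admissible and let $W$ be irreducible. Put $A=[W,W]$, and let $\cM_W$ be the category of subquotients of the modules $V\otimes W$ with $V\in\cS$.
\begin{itemize}
\item[(1)] $\cM_W$ consists of the $\cS$-summands of the modules $W^n$.
\item[(2)] An irreducible module $Z$ lies in $\cM_W$ if and only if $[W,Z]\neq0$. In that case $\cM_Z=\cM_W$.
\item[(3)] The bifunctor $[-,-]$ is exact in both variables on $\cM_W$.
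\item[(4)] The functors $X\mapsto[W,X]$ and $M\mapsto M\otimes_AW$ are quasi-inverse equivalences between $\cM_W$ and the category of right $A$-modules in $\cS$.
\item[(5)] If all objects of $\cS$ are completely reducible, then so are all objects of $\cM_W$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) Objects of $\cM_W$ are such summands by Lemma \ref{trivial} and Proposition \ref{split}. Conversely, if $X$ is such a summand, then the evaluation $[W,X]\otimes W\to X$ is surjective.

(2) This follows from (1), admissibility and Lemma \ref{stable}.

(3) By (1) and Proposition \ref{split}, every short exact sequence in $\cM_W$ is split by $\cS$-maps. Composition with these maps gives a linear splitting of the sequence obtained by applying $[X,-]$ or $[-,X]$.

(4) The module $M\otimes_AW$ is a quotient of $M\otimes W$, so it lies in $\cM_W$. The evaluation $[W,X]\otimes_AW\to X$ is $H$-linear. As a linear map, it is natural with respect to all $\cS$-maps in $X$. It is bijective for $X=W$, and hence for all $X\in\cM_W$ by (1).

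In the other direction, consider the natural map
$$\eta_M:M\to[W,M\otimes_AW],\qquad \eta_M(m)(w)=m\otimes w.$$
It is $A$-linear, and it is $H$-linear by the computation in Lemma \ref{trivial}. For $M=V\otimes A$ with $V\in\cS$, it is the map $V\otimes A\to[W,V\otimes W]$ given by $v\otimes a\mapsto\iota_va$. This is bijective by the same lemma. Every $M$ has a presentation
$$M\otimes A\otimes A\to M\otimes A\to M\to0.$$
The target of $\eta_M$ is right exact in $M$ by (3), so $\eta_M$ is always bijective.

(5) Let $N$ be a submodule of $X\in\cM_W$. By (3), restriction $[X,N]\to[N,N]$ is a surjection in $\cS$, so it has an $H$-linear section. Thus $\id_N$ lifts to an invariant of $[X,N]$. This invariant is an $H$-linear retraction of $X$ onto $N$.
\end{proof}

\begin{remark}
By (3) and \eqref{eq-adj}, $P\otimes X$ is projective in $\cM_W$ whenever $P$ is projective in $\cS$ and $X\in\cM_W$. This is exactness in the sense of \cite{EGNO}. If $\cS=(H/C^+H)\md$ with $C$ central, then all linear maps between modules of one fiber algebra are $\cS$-maps. In that case $\cM_W$ is the whole module category of the fiber algebra of $W$, which recovers \cite[Prop.~2.8]{HMQW}.
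\end{remark}

\begin{remark}
Not every tensor subcategory is admissible. Take $H=U_q(\widehat{\mathfrak{sl}}_3)$ with $q$ generic, and let $V_i(r)$ be the $i$th fundamental module with spectral parameter $q^r$. Its $q$-character \cite{FR} is
$$Y_{i,r}+Y_{i,r+2}^{-1}Y_{3-i,r+1}+Y_{3-i,r+3}^{-1},$$
and its duals are $V_{3-i}(r\pm3)$. Let $\cS$ be generated by all $V_1(6n)$ and $V_2(6n+3)$, $n\in\mathbb Z$. In every monomial occurring in $\cS$, the exponents of $Y_{1,2}$ and $Y_{2,1}$ sum to zero.

For $W=V_1(2)$, the composition factors of $W\otimes W^*$ are $\kk$ and a module with highest monomial $Y_{1,2}Y_{2,2\pm3}$. Hence $[W,W]=\kk$. But $V_1(0)\otimes W$ is reducible, so the conclusion of Theorem \ref{main}(4) fails.
\end{remark}

\subsection{Proof of Theorem \ref{B}}\label{sec-B}
Let $\cS$ be the category of completely reducible $\Hb$-modules. It is closed under tensor products by hypothesis, and under duals by Corollary \ref{ideals}(1). The space $[Z,W]$ for $\cS$ is the socle of the corresponding space for $\Hb\md$, so the two vanish together. By Proposition \ref{admissible}, $\cS$ is admissible. Theorem \ref{main}(5) now shows that $V\otimes W$ is completely reducible for $V\in\cS$ and $W$ irreducible.

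For the other order, use the Hopf algebra $H'=H^{\mathrm{op,cop}}$, whose antipode is $S$. For an $H$-module $X$, let $X^t$ be the dual space with the $H'$-action $(h\xi)(x)=\xi(hx)$. This is a duality between $H\md$ and $H'\md$, and $(W\otimes V)^t\cong V^t\otimes W^t$. In particular, $\Hb^{\mathrm{op,cop}}$ has the Chevalley property. By the first paragraph, $V^t\otimes W^t$ is completely reducible, and hence so is $W\otimes V$. \qed

\section{Applications}\label{sec-4}

\subsection{Proof of Theorem \ref{C}}\label{sec-C}
We use two standard facts about the simply connected group $G$. The tensor category $\cS=\Dist(G)\md$ is that of rational $G$-modules \cite[II.1.20]{Ja}. Every homomorphism of algebraic groups $G\to\mathrm{PGL}_n$ lifts to $\mathrm{SL}_n$.

By Theorem \ref{A}(3), the map in the statement takes values in $\Irr(H)$.

To prove surjectivity, let $W$ be irreducible. The group $G$ acts rationally on $A=A_W$ by algebra automorphisms. By Corollary \ref{ideals}(2), $A$ has no nonzero proper $G$-stable ideals. So its Jacobson radical is zero. Since $G$ is connected, it fixes the primitive central idempotents, so $A$ is a matrix algebra. Lifting the projective representation, we get $A\cong\End(V)$ as algebras in $\cS$, for some $G$-module $V$.

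Now $V^*$ is a right $A$-module in $\cS$. Put $W_0=V^*\otimes_AW$. Then
$$V\otimes W_0\cong(V\otimes V^*)\otimes_AW\cong W.$$
In particular, $V$ and $W_0$ are irreducible. Lemma \ref{trivial} gives $\dim A=(\dim V)^2\dim A_{W_0}$, so $W_0$ is restricted.

To prove injectivity, suppose $V\otimes W_0\cong V'\otimes W_0'$, with $W_0,W_0'$ restricted and $V,V'$ irreducible. By Theorem \ref{A}(1), $W_0'\in\cM_{W_0}$. By Theorem \ref{A}(3), $W_0'\cong U\otimes W_0$ for some $G$-module $U$. Then $(\dim U)^2=\dim A_{W_0'}=1$, so $U$ is trivial and $W_0'\cong W_0$. Since $-\otimes W_0$ is fully faithful on $\cS$, we get $V\cong V'$. \qed

\subsection{Proof of Theorem \ref{D}}\label{sec-D}
The argument in the next lemma is Serre's \cite{Se}.

\begin{lemma}\label{serre}
Let $V\neq0$ be an $H$-module. If $V\otimes V^*$ and $V^*\otimes V$ are tensor-reducible, then so is $V$.
\end{lemma}

\begin{proof}
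Both modules are completely reducible. So $\mathrm{coev}:\kk\to V\otimes V^*$ has an $H$-linear retraction $\tau$, and $\mathrm{ev}:V^*\otimes V\to\kk$ has an $H$-linear section $\sigma$. Let $Z$ be irreducible.

Let $N$ be a submodule of $M=V\otimes Z$. Since $V^*\otimes M$ is completely reducible, it has an $H$-linear retraction $r$ onto $V^*\otimes N$. Then $(\tau\otimes\id_N)(\id_V\otimes r)(\mathrm{coev}\otimes\id_M)$ retracts $M$ onto $N$.

For a submodule $N$ of $M=Z\otimes V$, take instead a retraction $r:M\otimes V^*\to N\otimes V^*$, and use $(\id_N\otimes\mathrm{ev})(r\otimes\id_V)(\id_M\otimes\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}(1)]
Necessity follows from Corollary \ref{ideals}(1).

For sufficiency, let $W$ be irreducible. A retraction $W\otimes W^*\to\kk$ gives a nonzero $H$-linear map $W\to W^{**}$ by \eqref{eq-adj}, and this map is an isomorphism. As $W^*$ is irreducible, $W^*\otimes W\cong W^*\otimes W^{**}$ is completely reducible too.

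By Schur's lemma, $C$ acts on $W$ by a character $\chi$. It acts on $W^*$ by the convolution inverse $\chi S$. So $W\otimes W^*$ and $W^*\otimes W$ are completely reducible $K$-modules. They are tensor-reducible by Theorem \ref{B}, and Lemma \ref{serre} shows that $W$ is tensor-reducible.
\end{proof}

For part (2) we compute the size of a coset. The freeness statement in the following proof can also be deduced from \cite{Sk2}.

\begin{proposition}\label{count}
Let $H$ have bijective antipode, let $\Hb$ be a finite-dimensional semisimple Hopf quotient, and let $W$ be irreducible. Then $n_W=(\dim W)^2/\dim A_W$ is an integer, and
$$\sum_{[Z]\in\Irr(\cM_W)}(\dim Z)^2=n_W\dim\Hb.$$
\end{proposition}

\begin{proof}
Put $\cS=\Hb\md$ and $A=A_W$. The module $\Hb\otimes W$ is completely reducible by Theorem \ref{main}(5). By \eqref{eq-adj} and Lemma \ref{stable}, an irreducible $Z\in\cM_W$ occurs in it with multiplicity
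$$\dim\Hom_H(\Hb,\Hom(W,Z))=\dim[W,Z]=\dim A\,\frac{\dim Z}{\dim W}.$$
Counting dimensions gives the formula.

For integrality, note that $H^{\mathrm{cop}}$ is a Hopf algebra and that the map $W\otimes A\to W$, $w\otimes x\mapsto xw$, is $H^{\mathrm{cop}}$-linear. So the maps $x\mapsto xw$, for $w\in W$, form an $H^{\mathrm{cop}}$-submodule $J\subseteq\Hom(A,W)$. By Lemma \ref{HN}, $U_J\subseteq A$ is an $H$-submodule.

Left multiplication by a unit of $A$ preserves $\delta$, and hence preserves $U_J$. The units span $A$, so $U_J$ is a left ideal. By Corollary \ref{ideals}(2), it is $0$ or $A$. In both cases $\delta(U_J)=0$, so $J$ is semistable. The elements of $J$ are $A$-linear, so Corollary \ref{blowup} gives an isomorphism $A^a\cong W^b$ of left $A$-modules. Therefore
$$\dim\End_A(W)=(a/b)^2\dim A=n_W.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}(2)]
The algebra $H$ is affine, Noetherian and PI, so its antipode is bijective \cite[Cor.~2]{Sk1}. Let $\Hb$ be a semisimple Hopf quotient of $K$. Tensoring with $K$-modules preserves $(H/\m H)\md$, so $\Irr(H/\m H)$ is a union of cosets for $\Hb$. Divisibility follows from Proposition \ref{count}.

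Suppose that $K$ has the Chevalley property. Its radical annihilates tensor products and duals of irreducible modules, so it is a Hopf ideal. Take $\Hb=K/\mathrm{Jac}(K)$, of dimension $\Sd(C^+)$. For irreducible $H/\m H$-modules $W,Z$, the space $\Hom(W,Z)$ is a $K$-module, and $[W,Z]$ is its socle. This socle is nonzero, so $\Irr(H/\m H)$ is a single coset. Also $A_W\cong\soc(W\otimes W^*)$. Apply Proposition \ref{count}.
\end{proof}

\begin{corollary}
Let $(H,C,\tr)$ be an affine Cayley--Hamilton Hopf algebra in characteristic zero, and let $\mathcal V_j$ be the zero locus of its $j$-discriminant ideal. If $\mathcal V_j\neq\mathcal V_{j+1}$, then $j$ is divisible by the dimension of every semisimple Hopf quotient of the identity fiber algebra.
\end{corollary}

\begin{proof}
Here $H$ is finite over $C$, and $\mathcal V_j=\{\m\mid\Sd(\m)<j\}$ by \cite[Thm.~4.1(b)]{BY}. So $j=\Sd(\m)$ for some $\m$.
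\end{proof}

\subsection{Proof of Theorem \ref{E}}\label{sec-E}
Let $\operatorname{char}\kk=0$. Chevalley's theorem says that tensor products of completely reducible representations of any group are completely reducible \cite[Thm.~4.12.1]{EGNO}. The modules of a cocommutative Hopf algebra $L$ are the representations of the affine group scheme $\operatorname{Spec}L^\circ$, whose image in each representation is an algebraic group. Hence $L$ has the Chevalley property.

The first half of the next proof is the known commutativity of the trace-preserving quantum automorphism group of $\mathrm M_2$; compare \cite{So}.

\begin{lemma}\label{two}
Let $S^2=\id$, and let $U$ be an irreducible $H$-module of dimension two. Then $E=\End(U)$ is a completely reducible module over a cocommutative Hopf quotient of $H$.
\end{lemma}

\begin{proof}
Since $S(h_{(2)})h_{(1)}=\varepsilon(h)$, the trace $E\to\kk$ is $H$-linear. So $E=\kk\oplus\mathfrak s$ as $H$-modules, where $\mathfrak s=\mathfrak{sl}(U)$, and the form $\tr(xy)$ is $H$-linear. On $\mathfrak s$ we have
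$$xy-yx=2xy-\tr(xy),\qquad
(\operatorname{ad}x)(\operatorname{ad}y)z=2\tr(xy)z-2\tr(xz)y.$$
The first identity shows that the commutator is $H$-linear. The second then shows that $\gamma(x\otimes y\otimes z)=\tr(xz)y$ is $H$-linear.

Let $e_i,e^i$ be dual bases of $\mathfrak s$ for the trace form. Then $\sum e_i\otimes e^i$ is invariant, so the flip
$$y\otimes z\mapsto\sum_ie_i\otimes\gamma(e^i\otimes y\otimes z)=z\otimes y$$
is $H$-linear. Hence the flip on $E\otimes E$ is $H$-linear, which means that the matrix coefficients of $E$ commute in $H^\circ$. As $E\cong E^*$, they generate a commutative Hopf subalgebra $R\subseteq H^\circ$. So $E$ is a module over the cocommutative Hopf algebra $H/R^\perp$.

The submodules of $E$ are therefore the subspaces stable under an algebraic group $G\subseteq\mathrm{GL}(E)$. This group preserves multiplication, so $G\subseteq\mathrm{PGL}(U)$. If $G$ fixed a line $\ell\subset U$, then $\Hom(U,\ell)$ would be an $H$-submodule of $E$. By \eqref{eq-comp}, $\ell$ would be an $H$-submodule of $U$, which is impossible. So the preimage of $G$ in $\mathrm{SL}(U)$ acts irreducibly on $U$, and $E$ is completely reducible by Chevalley's theorem.
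\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
(1) If $\dim V=1$, then $V\otimes V^*$ and $V^*\otimes V$ are trivial. If $\dim V=2$, apply Lemma \ref{two} to $V$ and to $V^*$, noting that $V^{**}\cong V$. By Theorem \ref{B}, $V\otimes V^*$ and $V^*\otimes V$ are tensor-reducible. In both cases Lemma \ref{serre} applies.

(2) Let $B=\kk[x,y,z]$ be the coordinate Hopf algebra of the Heisenberg group. Thus $x,y$ are primitive and
$$\Delta(z)=z\otimes1+1\otimes z+x\otimes y.$$
The free product $H=B*U(\mathfrak{sl}_n)$ is an affine Hopf algebra. It is involutory because $S^2$ fixes both factors.

Let $\mathfrak{sl}_n$ act on $V=\kk^n$ as usual. Let $x,y,z$ act by the commuting matrices $E_{12},E_{13},0$. Then $V$ is an irreducible $H$-module.

The only nonzero proper $\mathfrak{sl}_n$-submodules of $V\otimes V$ are the spaces $\mathrm{Sym}^2V$ and $\Lambda^2V$ of symmetric and skew-symmetric tensors. Both are stable under $x$ and $y$. The element $z$ acts as $E_{12}\otimes E_{13}$, whose image is spanned by $e_1\otimes e_1$. So $\mathrm{Sym}^2V$ is an $H$-submodule. However,
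$$z(e_2\otimes e_3-e_3\otimes e_2)=e_1\otimes e_1,$$
so $\Lambda^2V$ is not. Hence $\mathrm{Sym}^2V$ has no $H$-stable complement.
\end{proof}

In this example the matrix coefficients of $V$ form a Manin matrix, up to transposition \cite{Ma}. Related non-cosemisimple Hopf algebras appear in \cite{BD}. The example contains a noncommutative free subalgebra, and our methods leave the following open.

\begin{que}
Does every involutory Hopf algebra of finite Gelfand--Kirillov dimension in characteristic zero have the Chevalley property?
\end{que}

\begin{thebibliography}{99}
\bibitem{AEG} N. Andruskiewitsch, P. Etingof, S. Gelaki, \textit{Triangular Hopf algebras with the Chevalley property}, Michigan Math. J. 49 (2001).
\bibitem{AG} S. Arkhipov, D. Gaitsgory, \textit{Another realization of the category of modules over the small quantum group}, Adv. Math. 173 (2003).
\bibitem{Ba} L. Bartholdi, \textit{Amenability of Lie, group and Hopf algebras}, arXiv:2609.10373.
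\bibitem{BD} J. Bichon, M. Dubois-Violette, \textit{The quantum group of a preregular multilinear form}, Lett. Math. Phys. 103 (2013).
\bibitem{BY} K. A. Brown, M. Yakimov, \textit{Azumaya loci and discriminant ideals of PI algebras}, Adv. Math. 340 (2018).
\bibitem{DW} H. Derksen, J. Weyman, \textit{Semi-invariants of quivers and saturation for Littlewood--Richardson coefficients}, J. Amer. Math. Soc. 13 (2000).
\bibitem{EGNO} P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, \textit{Tensor categories}, Amer. Math. Soc., 2015.
\bibitem{FR} E. Frenkel, N. Reshetikhin, \textit{The $q$-characters of representations of quantum affine algebras and deformations of $\mathcal W$-algebras}, Contemp. Math. 248 (1999).
\bibitem{HMQW} Y. Huang, Z. Mi, T. Qi, Q. Wu, \textit{Chevalley property and discriminant ideals of Cayley--Hamilton Hopf algebras}, arXiv preprint, June 2025.
\bibitem{HQWZ} Y. Huang, T. Qi, Q. Wu, R. Zhu, \textit{Chevalley property of module-finite Hopf algebras and discriminant ideals}, arXiv:2604.15986.
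\bibitem{IQS} G. Ivanyos, Y. Qiao, K. V. Subrahmanyam, \textit{Non-commutative Edmonds' problem and matrix semi-invariants}, Comput. Complexity 26 (2017); arXiv:1508.00690.
\bibitem{Ja} J. C. Jantzen, \textit{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.
\bibitem{Lu} G. Lusztig, \textit{Modular representations and quantum groups}, Contemp. Math. 82 (1989).
\bibitem{Ma} Yu. I. Manin, \textit{Quantum groups and noncommutative geometry}, CRM, Montr\'eal, 1988.
\bibitem{Sch} H.-J. Schneider, \textit{Representation theory of Hopf Galois extensions}, Israel J. Math. 72 (1990).
\bibitem{Se} J.-P. Serre, \textit{Semisimplicity and tensor products of group representations: converse theorems}, J. Algebra 194 (1997).
\bibitem{Sk1} S. Skryabin, \textit{New results on the bijectivity of antipode of a Hopf algebra}, J. Algebra 306 (2006).
\bibitem{Sk2} S. Skryabin, \textit{Projectivity and freeness over comodule algebras}, Trans. Amer. Math. Soc. 359 (2007).
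\bibitem{So} P. M. So\l tan, \textit{Quantum $\mathrm{SO}(3)$ groups and quantum group actions on $M_2$}, J. Noncommut. Geom. 4 (2010).
\bibitem{St} R. Steinberg, \textit{Representations of algebraic groups}, Nagoya Math. J. 22 (1963).
\bibitem{Wi} S. J. Witherspoon, \textit{Clifford correspondence for finite-dimensional Hopf algebras}, J. Algebra 218 (1999).
\end{thebibliography}

\end{document}
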